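\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}

\title{A direct proof of the classification of linearly compact simple Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\der{\mathfrak{d}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\cO{{\cal O}}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cantarini--Kac classification of linearly compact simple Jordan superalgebras. The infinite-dimensional ones are determined directly from the Jordan identity, without the Tits--Kantor--Koecher construction and without any classification of Lie superalgebras.
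\end{abstract}

\section*{Introduction}

Over an algebraically closed field of characteristic zero, the finite-dimensional simple Jordan algebras were determined by Albert \cite{A}. The superalgebras were determined by Kac \cite{K1}, whose list was completed by Kantor \cite{Ka}. Kantor's series comes from a doubling procedure, extended by King and McCrimmon \cite{KM}, which turns a Poisson superalgebra $A$ into a Jordan superalgebra $A\oplus\eta A$. Applied to formal power series, it gives infinite-dimensional simple Jordan superalgebras $JP(m,n)$. Another example, the Cheng--Kac superalgebra $JCK$, appears in \cite{KMZ}, \cite{MZ}.

Cantarini and Kac \cite{CK} found one more, $JS$, and proved that these exhaust the infinite-dimensional linearly compact simple Jordan superalgebras. They pass to Lie superalgebras by the Tits--Kantor--Koecher construction and look for suitable $sl_2$ subalgebras in each of the ten series and five exceptions of Kac's classification \cite{K2}. This also requires the description of derivations and gradings and the conjugacy theorem of \cite{CK1}, \cite{ChK}. We know of no other proof. The recent theorem of Shestakov and Zelmanov \cite{SZ} on arbitrary simple unital Jordan superalgebras leaves aside those lying in a certain variety, and so does not replace it.

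The proof given here stays inside the Jordan superalgebra $J$. If $\dim J=\infty$, it has three steps.
\begin{enumerate}
\item The odd multiplication operators generate a Clifford algebra acting on a fibre of the graded dual of $J$. The Jordan identity allows this Clifford algebra at most two generators, and a computation with $2\times2$ matrices then produces a subalgebra of $J$ of codimension $(0|1)$ (Section \ref{secpoint}).
\item The linear form defining this subalgebra has a symplectic orbit under inner derivations. Darboux's theorem turns this into an embedding of $J$ in some $JP(m,n)$ (Section \ref{secembed}).
\item If $J+\F1$ is a proper subalgebra of $JP(m,n)$, then the superspace $W$ spanned by the indeterminates of degree one satisfies $S^2W=0$ or $\dim S^2W=\dim W$. The two solutions, $\dim W=(0|1)$ and $(0|3)$, account for the two exceptions (Section \ref{sectrans}).
\end{enumerate}

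The finite-dimensional part of the classification is the older theorem of Albert, Kac and Kantor. We quote it and do not reprove it, and it plays no role in the three steps. Apart from standard facts, the only other results we quote are that the known examples $JP(m,n)$ and $JCK$ are simple Jordan superalgebras.

Several of our tools are classical. Lemma \ref{locfin} is the usual argument for finiteness of multiplication algebras \cite{J}; compare the local finiteness of Jordan coalgebras \cite{ACM}. Step 1 adapts the use of characteristics for Lie algebras of infinite type \cite{GQS}. Step 2 combines the Kirillov--Kostant bracket on an orbit with the realization method of \cite{GS}. Step 3 uses a filtration of Weisfeiler's kind \cite{W}. That $JCK$ lies in $JP(1,3)$ is known from \cite{KMZ}; explicit formulas are in \cite{KR}.

We work over an algebraically closed field $\F$ of characteristic $0$.

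\section{Preliminaries on linearly compact Jordan superalgebras}

We write $p(a)$ for the parity of $a$. Elements are homogeneous whenever their parity is used, and ideals, subalgebras and submodules are $\Z/2\Z$-graded.

Let $L_ax=a\circ x$ and $D_{a,b}=[L_a,L_b]$. A commutative superalgebra $J$ is {\em Jordan} if
\begin{equation}\label{cyc}
(-1)^{p(a)p(c)}D_{a\circ b,c}+(-1)^{p(b)p(a)}D_{b\circ c,a}+(-1)^{p(c)p(b)}D_{c\circ a,b}=0.
\end{equation}
We use two standard consequences \cite{J}. First, $D_{a,b}$ is a derivation:
\begin{equation}\label{der}
[D_{a,b},L_c]=L_{D_{a,b}c}.
\end{equation}
Hence the span $\der$ of all $D_{a,b}$ and the space $\g=L_J+\der$ are Lie superalgebras. Second,
\begin{multline}\label{triple}
L_aL_bL_c+(-1)^{p(a)p(b)+p(a)p(c)+p(b)p(c)}L_cL_bL_a+(-1)^{p(b)p(c)}L_{(a\circ c)\circ b}\\
=L_{a\circ b}L_c+(-1)^{p(b)p(c)}L_{a\circ c}L_b+(-1)^{p(a)(p(b)+p(c))}L_{b\circ c}L_a.
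\end{multline}

A space is {\em linearly compact} if it is a topological product of copies of the discrete field $\F$. Taking annihilators gives a bijection between its closed subspaces and the subspaces of its continuous dual. A continuous linear injection between such spaces is an isomorphism onto a closed subspace \cite{G}.

A linearly compact superalgebra $J$ is {\em simple} if $J\circ J\ne0$ and its only closed ideals are $0$ and $J$. The examples below have no non-trivial ideals at all, so omitting the word ``closed'' leads to the same list.

Continuous operators on $J$ act on the continuous dual $J^*$ on the right, by composition: $(\varphi L_a)(x)=\varphi(a\circ x)$. If $J$ is simple, then $J^*$ is irreducible under $L_J$. For every $\varphi\in J^*$ the bilinear form $\varphi(a\circ x)$ is continuous, hence of finite rank, so
\begin{equation}\label{finrank}
\dim\varphi L_J<\infty .
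\end{equation}

\begin{lemma}\label{locfin}
If $J$ is a linearly compact Jordan superalgebra, every $\varphi\in J^*$ generates a finite-dimensional $J_\ev$-submodule.
\end{lemma}
{\bf Proof.} By (\ref{finrank}), the words $\varphi L_{a_1}\cdots L_{a_k}$ of bounded length, with $a_i\in J_\ev$, span a finite-dimensional space. By (\ref{triple}), modulo shorter words such a word is skew-symmetric in $a_1,a_3,a_5,\dots$. It vanishes when $a_1$ lies in $\{a\mid\varphi L_a=0\}$, a subspace of some finite codimension $d$. So for $k>2d$ it is a combination of shorter words. \hfill$\Box$

\section{Poisson superalgebras and Darboux coordinates}

Let $\cO(m,n)$ be the superalgebra of formal power series in $m$ even and $n$ odd indeterminates, and let $\m$ be its maximal ideal. We denote by $P(2k,n)$ the superalgebra $\cO(2k,n)$ with the Poisson bracket
$$\{f,g\}=\sum_{i=1}^k\Big(\frac{\partial f}{\partial p_i}\frac{\partial g}{\partial q_i}-\frac{\partial f}{\partial q_i}\frac{\partial g}{\partial p_i}\Big)+(-1)^{p(f)}\sum_{i=1}^n\frac{\partial f}{\partial\xi_i}\frac{\partial g}{\partial\xi_i}.$$
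On $\cO(2k+1,n)=P(2k,n)[[t]]$ put
\begin{equation}\label{contact}
\langle f,g\rangle=(1-E)(f)\,g_t-f_t\,(1-E)(g)+\{f,g\},
\end{equation}
where $f_t=\partial f/\partial t$ and $E$ is the Euler operator in the $p_i,q_i,\xi_i$. Up to a linear change of the $\xi_i$, this is the bracket $\{\cdot,\cdot\}_D$ of \cite{CK}. On $\cO(2k,n)$ we set $f_t=0$, so that $\langle f,g\rangle=\{f,g\}$.

For any bracket write $H_f=\{f,\cdot\}$. The next lemma is the formal version of Darboux's theorem \cite{Ko} and of its homogeneous form (cf.\ \cite{GG}).

\begin{lemma}\label{darboux}
Let $A=\cO(m,n)$ carry a continuous even Poisson bracket which is non-degenerate at the origin.

$(a)$ The number $m$ is even and $A\simeq P(m,n)$.

$(b)$ Let $\Theta$ be a continuous even derivation of the product such that $\Theta\m\not\subset\m$ and
\begin{equation}\label{conf}
\Theta\{f,g\}=\{\Theta f,g\}+\{f,\Theta g\}-2\{f,g\}.
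\end{equation}
Then there are coordinates $s,t,y_1,y_2,\dots$, with $s,t$ even, in which
$$\Theta=\Theta_0:=2(1+s)\frac{\partial}{\partial s}+\sum_iy_i\frac{\partial}{\partial y_i},\qquad \{s,t\}=2,\qquad \{s,y_i\}=\{t,y_i\}=0,$$
and the $y_i$ have the same brackets as the indeterminates of $P(m-2,n)$.
\end{lemma}
{\bf Proof.} $(a)$ The inverse of the bracket is a closed 2-form $\omega_0+\omega_j+\cdots$, where $\omega_j$ has coefficients of degree $j\ge1$. By the Poincar\'e lemma, $\omega_j$ is the Lie derivative of $\omega_0$ along a vector field with coefficients of degree $j+1$. Exponentiating this field removes $\omega_j$. Iterate, and normalize $\omega_0$ by a linear change.

$(b)$ By $(a)$ and a linear change, we may assume that the brackets are as stated and that $\Theta$ equals $2\partial/\partial s$ at the origin. Since $\Theta_0$ also satisfies (\ref{conf}), the difference $\Theta-\Theta_0$ is a derivation of the bracket. By the Poincar\'e lemma it equals $H_f$, with $f\in\m^j$ even and $j\geq2$. Choose an even $h\in\m^{j+1}$ with $2\partial h/\partial s=f$. Then
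$$[\Theta_0,H_h]=H_{(\Theta_0-2)h},\qquad(\Theta_0-2)h\equiv f\bmod\m^{j+1},\qquad\{h,\m^j\}\subset\m^{j+1}.$$
So conjugation by $\exp H_h$ replaces $f$ by an element of $\m^{j+1}$. The iteration converges. \hfill$\Box$

\medskip

In the coordinates of $(b)$, put $r=(1+s)^{1/2}$ and $w_i=y_i/r$. In terms of $r,t,w_i$ we have $\Theta=r\,\partial/\partial r$. Hence $\cO:=\ker\Theta=\F[[t,w]]\simeq\cO(m-1,n)$, and the chain rule gives
\begin{equation}\label{cone}
\ker(\Theta-1)=r\cO,\qquad\{rf,rg\}=\langle f,g\rangle\quad(f,g\in\cO).
\end{equation}

\section{Examples of Jordan superalgebras}

\begin{example}\label{JP}\em
The {\em double} of a commutative associative superalgebra $A$ with a bracket $\langle\cdot,\cdot\rangle$ is $J(A)=A\oplus\eta A$, where $\eta$ is odd and
\begin{equation}\label{double}
(a+\eta b)\circ(c+\eta d)=ac+(-1)^{p(b)}\langle b,d\rangle+\eta\big(bc+(-1)^{p(a)}ad\big).
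\end{equation}
Let $JP(m,n)$ be the double of $\cO(m,n)$ with the bracket (\ref{contact}). The double of a Poisson superalgebra is Jordan \cite{Ka}. This covers odd $m$ too, since (\ref{cone}) identifies $JP(2k+1,n)$ with the subalgebra $\cO\oplus\eta r\cO$ of $JP(2k+2,n)$.

A Jordan double with $A$ unital and non-zero bracket is simple if $A$ has no non-trivial ideal $I$ with $\langle A,I\rangle\subset I$ \cite{KM}. Such an ideal of $\cO(m,n)$ is stable under all partial derivatives, so it is trivial. Thus $JP(m,n)$ is simple for $(m,n)\ne(0,0)$.
\end{example}

\begin{example}\label{JS}\em
Let $D=\partial/\partial\xi+\xi\,\partial/\partial t$ act on $\cO(1,1)$, so that $D^2=\partial/\partial t$. The superalgebra $JS$ of \cite{CK} is $\cO(1,1)$ with reversed parity and the product
$$b\circ c=b\,Dc-(-1)^{p(b)}(Db)\,c,$$
where $p$ is the parity in $\cO(1,1)$. Taking $b$ and $c$ of the forms $f(t)$ and $\xi f(t)$, one finds $\langle b,c\rangle=bc_t-b_tc+(-1)^{p(b)}Db\,Dc$. By (\ref{double}) it follows that $b\mapsto Db+\eta b$ embeds $JS$ in $JP(1,1)$. So $JS$ is Jordan.

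A non-zero ideal is stable under $b\mapsto1\circ b=Db$, so it contains an invertible series $f(t)$. It then contains $(\xi g)\circ f=gf$ and $g\circ f=\xi(gf_t-g_tf)$ for all $g(t)$, and these span $JS$. So $JS$ is simple. It is not unital: $(\xi g)\circ1=1$ forces $g=1$, while $\xi\circ\xi=2\xi$.
\end{example}

\begin{example}\label{JCK}\em
Let $JCK=JCK(\F[[t]],d/dt)$ be the Cheng--Kac Jordan superalgebra \cite{KMZ}, \cite{MZ}. We need only the following facts from these papers. It is a unital simple Jordan superalgebra. It is a free $\F[[t]]$-module of rank $(4|4)$ whose product is given by differential operators, so it is linearly compact. Its even part is $\F[[t]]\otimes(3,0)_+$, where $(3,0)_+$ is the Jordan algebra of a non-degenerate symmetric form on $\F^3$.
\end{example}

\begin{lemma}\label{distinct}
The superalgebras $JS$ and $JCK$ are not isomorphic to each other or to any $JP(m,n)$.
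\end{lemma}
{\bf Proof.} Only $JS$ lacks a unit. The even part of $JCK$ is not associative and has no non-zero nilpotent ideal. The even part of $JP(m,n)$ is associative for $n\le1$. For $n\geq2$, give the $\xi_i$ weight $1$, $\eta$ weight $-1$, and the even indeterminates weight $0$. Weights are non-negative on the even part, and every term of a product has at least the sum of the weights of the factors. So the terms of positive weight form a nilpotent ideal of the even part, and it contains $\xi_1\xi_2$. \hfill$\Box$

\medskip

For finite-dimensional superalgebras we keep the notation of \cite{CK}. Thus $gl(m,n)_+$ is the matrix superalgebra with the symmetrized product. Its subalgebras $osp(m,2r)_+$ and $p(n)_+$ consist of the operators that are selfadjoint for a non-degenerate even, respectively odd, supersymmetric form, and $q(n)_+$ consists of those commuting with an odd involution. Further, $(m,2r)_+$ is the superalgebra of a non-degenerate supersymmetric form, $E$ is the Albert algebra, and $D_t$, $F$, $K$ are the exceptional superalgebras of dimensions $(2|2)$, $(6|4)$, $(1|2)$.

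\begin{theorem}[Cantarini--Kac]\label{main}
Up to isomorphism, the linearly compact simple Jordan superalgebras over $\F$ are:
\begin{enumerate}
\item in finite dimension, $gl(m,n)_+$, $osp(m,2r)_+$ with $(m,r)\ne(0,1)$, $(m,2r)_+$ with $(m,r)\neq(1,0)$, $p(n)_+$ and $q(n)_+$ with $n>1$, $JP(0,n)$ with $n\ge1$, $D_t$ with $t\ne0$, $E$, $F$ and $K$;
\item in infinite dimension, $JP(m,n)$ with $m\ge1$, $JCK$ and $JS$.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{secproof}.

\section{A subalgebra of codimension $(0|1)$}\label{secpoint}

In this section and the next, $J$ is an infinite-dimensional linearly compact simple Jordan superalgebra.

\begin{lemma}\label{trace}
Suppose that $J_\ev$ acts irreducibly by symmetric matrices $\rho(a)$ on a two-dimensional quotient of $J_\od$. If $I$ is an ideal of $J_\ev$ on which ${\rm tr}\,\rho$ vanishes, then $\rho(I)=0$.
\end{lemma}
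{\bf Proof.} Suppose that $\rho(a)\ne0$ for some $a\in I$. This matrix is traceless, hence not scalar, so by irreducibility $R=[\rho(a),\rho(b)]\ne0$ for some $b$. The traceless parts of $\rho(a)$ and $\rho(b)$ then span the plane of traceless symmetric matrices. Since $R$ is skew-symmetric, ${\rm ad}\,R$ is bijective on this plane. By (\ref{der}), $[R,\rho(J_\ev)]\subset\rho(I)$, so $\rho(I)$ is the whole plane.

Choose $c\in I$ with $\rho(c)=\sigma:={\rm diag}(1,-1)$. By (\ref{cyc}) the traceless matrix $\rho(c^2)$ commutes with $\sigma$, so $\rho(c^2)=\kappa\sigma$ with $\kappa\in\F$. Identity (\ref{triple}) for $c,c,c$ gives $\rho(c^3)=3\kappa-2\sigma$, whence $\kappa=0$. For $c,c^2,c$ it then gives $\rho(c^2\circ c^2)=2\rho(c^3)\sigma=-4$, which is not traceless. This is a contradiction. \hfill$\Box$

\begin{proposition}\label{point}
There are $\lambda\in J_\od^*$, $\lambda\ne0$, and $\chi\in J_\ev^*$ such that $\lambda(a\circ x)=\chi(a)\lambda(x)$ for all $a\in J_\ev$, $x\in J_\od$.
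\end{proposition}
{\bf Proof.} Since $J^*$ is irreducible and infinite-dimensional, Lemma \ref{locfin} shows that $J_\od\ne0$. By the same lemma, $J_\od^*$ contains a finite-dimensional irreducible $J_\ev$-submodule $M_0$. It suffices to prove that $\dim M_0=1$.

\smallskip
{\em A Clifford module.} Put $M_{-1}=0$ and $M_{k+1}=M_k+M_k\g_\od$ for $k\geq0$. These spaces are finite-dimensional by (\ref{finrank}). They are $J_\ev$-stable because $[L_{J_\ev},\g_\od]\subset\g_\od$, so their union is $J^*$. Let $G=\bigoplus_k M_k/M_{k-1}$. On $G$, the $L_a$ with $a$ even act in degree $0$ and $\g_\od$ acts in degree $1$. Moreover $G$ is generated by $M_0$ under $\g_\od$.

For odd $x,y$, the derivation $D_{x,y}$ induces an operator $d_{x,y}$ of degree $2$ on $G$. Since $[D_{x,y},\g_\od]\subset\g_\od$ and $[D_{x,y},L_{J_\ev}]\subset L_{J_\ev}$, it commutes with all the operators just named. It is therefore determined by its restriction $M_0\to M_2/M_1$. So the $d_{x,y}$ span a finite-dimensional space, and generate a finitely generated commutative algebra $Z\subset{\rm End}\,G$.

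Now $\g_\ev$ is spanned by the $D_{x,y}$ with $x,y$ odd and by operators preserving every $M_k$. Hence the anticommutator on $G$ of any two elements of $\g_\od$ lies in $Z$. Let $g_1,\dots,g_l$ span $\g_\od$ modulo the annihilator of $M_0$, which has finite codimension. Reordering words, we see that $G$ is generated over $Z$ by the finitely many spaces $M_0g_{i_1}\cdots g_{i_j}$ with $i_1<\dots<i_j$.

As $\dim G=\infty$, the $d_{x,y}$ are not all nilpotent. So some maximal ideal $\n$ of $Z$ does not contain all of them. By Nakayama's lemma, $\Phi=G/G\n$ is non-zero. It is generated by the image of $M_0$, the $L_a$ and $\g_\od$ act on it, and on $\Phi$
\begin{equation}\label{cliff}
L_xL_y+L_yL_x=2B(x,y)\qquad(x,y\in J_\od)
\end{equation}
for a non-zero symmetric bilinear form $B$ on $J_\od$.

\smallskip
{\em The form $B$.} Let $Y\subset J_\od$ be the annihilator of $M_0$, so that $U=J_\od/Y=M_0^*$ is an irreducible $J_\ev$-module. The form $B$ has three properties.
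\begin{itemize}
\item[(i)] $B(a\circ x,y)=B(x,a\circ y)$ for even $a$. This is (\ref{cyc}), because $D_{x\circ y,a}$ preserves every $M_k$.
\item[(ii)] $B$ has rank at most $2$. Indeed, for odd $x,y,z$, identity (\ref{triple}) gives $L_xL_yL_z=L_zL_yL_x$ on $G$, the other terms having degree at most $1$. For orthonormal $x,y,z$ this contradicts (\ref{cliff}).
\item[(iii)] $B(Y,Y)=0$. Indeed, $J_\ev\circ Y\subset Y$ means that $M_0L_Y=0$; now apply (\ref{cliff}) to the image of $M_0$.
\end{itemize}
Thus $Y+\ker B$ is an isotropic, hence proper, submodule of $J_\od$. As $U$ is irreducible, $\ker B\subset Y$. So $\dim U\le2$.

\smallskip
{\em Exclusion of $\dim U=2$.} In this case $Y=\ker B$. Take orthonormal $x_1,x_2\in J_\od$ and put $L_i=L_{x_i}$. The forms $\lambda_i=B(x_i,\cdot)$ are a basis of $M_0$. The forms $\rho_{ij}=\lambda_iL_j\in M_1\cap J_\ev^*$ are the matrix entries of the action $\rho$ of $J_\ev$ on $U$, and $\rho_{12}=\rho_{21}$ by (i). Let $\tau=\rho_{11}+\rho_{22}$. Denote by bars the images in $\Phi$ of $\lambda_i\in M_0$ and of elements of $M_1/M_0$. Then
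$$\bar\tau L_1=\bar\lambda_1L_1^2+\bar\lambda_2L_2L_1=\bar\lambda_1-\bar\lambda_2L_1L_2=\bar\lambda_1-\bar\lambda_1L_2^2=0 .$$
Since $L_1^2=1$, we get $\bar\tau=0$. So the $J_\ev$-submodule $C\subset M_1$ generated by $\tau$ maps to zero in $\Phi$.

The annihilator $I$ of $C$ in $J_\ev$ is an ideal on which ${\rm tr}\,\rho=\tau$ vanishes. By Lemma \ref{trace}, $\rho(I)=0$, that is, all $\rho_{ij}$ lie in $C$. Hence $\bar\lambda_i=\bar\rho_{ii}L_i=0$ for $i=1,2$. Then $\Phi=0$, a contradiction. \hfill$\Box$

\section{Embedding in a double}\label{secembed}

\begin{definition}
A closed subalgebra of $JP(m,n)$ is called transitive if the map $a+\eta b\mapsto b\bmod\m^2$ takes it onto $\cO(m,n)/\m^2$.
\end{definition}

\begin{proposition}\label{embed}
The superalgebra $J$ is isomorphic to a transitive subalgebra of some $JP(m,n)$.
\end{proposition}
{\bf Proof.} Extend the forms $\lambda,\chi$ of Proposition \ref{point} by zero to all of $J$. Then
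\begin{equation}\label{lam}
\lambda(x\circ y)=\lambda(x)\chi(y)+(-1)^{p(x)}\chi(x)\lambda(y)\qquad(x,y\in J).
\end{equation}
The even supersymmetric form $\Omega(x,y)=\chi(x\circ y)-\chi(x)\chi(y)$ has finite rank by (\ref{finrank}). Applying (\ref{lam}) twice, we find
\begin{equation}\label{lamD}
\lambda(D_{x,y}u)=\lambda(x)\Omega(y,u)-(-1)^{p(x)p(y)}\lambda(y)\Omega(x,u).
\end{equation}
Fix an odd $e$ with $\lambda(e)=1$. Then $\lambda D_{e,y}=\Omega(y,\cdot)$ for $y\in\ker\lambda$, and $\lambda D_{e,e}=2\Omega(e,\cdot)$. So $T:=\lambda\der$ equals $\Omega(J,\cdot)$. In particular $T$ is finite-dimensional, and $\Omega$ is a non-degenerate element of $T\otimes T$.

\smallskip
{\em The orbit of $\lambda$.} Choose homogeneous $\delta_1,\dots,\delta_N\in\der$ such that the $\lambda\delta_i$ form a basis of $T$. Let $A=\F[[z_1,\dots,z_N]]$, with $p(z_i)=p(\delta_i)$. Extend the product of $J$, its derivations, and $\lambda,\chi,\Omega$ to $J[[z]]$ by $A$-linearity and the sign rule. Formulas (\ref{lam}) and (\ref{lamD}) remain valid. The operator
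$$g=\exp(z_1\delta_1)\cdots\exp(z_N\delta_N)$$
is an even automorphism of $J[[z]]$. Define continuous maps $\alpha,\beta:J\to A$ by
$$\alpha(x)=\chi(gx),\qquad\beta(x)=\lambda(gx).$$
Modulo $\m^2$ we have $\beta(x)\equiv\lambda(x)+\sum_i\pm z_i\lambda(\delta_ix)$. So the linear parts of the elements of $\beta(J)$ span $\m/\m^2$. Consequently a continuous derivation of $A$ is determined by its values on $\beta(J)$.

Since $\der$ is a Lie superalgebra, $(\partial g/\partial z_i)g^{-1}$ is a series with coefficients in $\der$ and constant term $\pm\delta_i$. Hence the maps $\partial\beta/\partial z_i$ lie in the free $A$-module $T[[z]]g$ with basis $\lambda\delta_ig$, and they form another basis of it. Expand the tensor $\Omega(g\,\cdot,g\,\cdot)$ in this new basis. The coefficients define a unique continuous even biderivation $\{\cdot,\cdot\}$ of $A$ such that
\begin{equation}\label{br}
(-1)^{p(x)+1}\{\beta(x),\beta(y)\}=\Omega(gx,gy)=\alpha(x\circ y)-\alpha(x)\alpha(y).
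\end{equation}
It is anticommutative because $\Omega$ is supersymmetric, and it is non-degenerate at the origin.

Formulas (\ref{lam}) and (\ref{br}), compared with (\ref{double}), say that
$$\iota(x)=\alpha(x)+\eta\beta(x)$$
is a homomorphism $J\to J(A)$. It is continuous and non-zero. As $J$ is simple, it is an isomorphism onto a closed subalgebra.

\smallskip
{\em The Jacobi identity.} By (\ref{lamD}), (\ref{br}) and the Leibniz rule,
$$\beta(D_{x,y}u)=(-1)^{p(y)+1}\{\beta(x)\beta(y),\beta(u)\}.$$
So for each $\delta\in\der$ there is a unique continuous derivation $v_\delta$ of $A$ with $\beta\delta=(-1)^{p(\delta)}v_\delta\beta$, and
$$v_{D_{x,y}}=(-1)^{p(x)+1}H_{\beta(x)\beta(y)}.$$
By uniqueness, $\delta\mapsto v_\delta$ is a homomorphism of Lie superalgebras. Apply it to
$$[\delta,D_{x,y}]=D_{\delta x,y}+(-1)^{p(\delta)p(x)}D_{x,\delta y}.$$
This gives $[v_\delta,H_f]=H_{v_\delta f}$ for every product $f=\beta(x)\beta(y)$. Thus the Jacobi identity holds whenever two of its arguments are such products. The linear parts of the products $\beta(e)\beta(y)$ span $\m/\m^2$, and the Jacobi expression is a continuous derivation in each argument. So it vanishes identically, and $A$ is a Poisson superalgebra.

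\smallskip
{\em The case $\lambda\notin T$.} Here $\lambda,\lambda\delta_1,\dots,\lambda\delta_N$ are linearly independent, so $\beta(J)$ maps onto $A/\m^2$. By Lemma \ref{darboux}$(a)$, $J(A)\simeq JP(m,n)$ with $m$ even, and $\iota(J)$ is transitive.

\smallskip
{\em The case $\lambda\in T$.} Choose $\delta_1$ even with $\lambda\delta_1=\lambda$. Applying $\lambda$ to $\delta_1(a\circ e)=(\delta_1a)\circ e+a\circ(\delta_1e)$, with $a$ even, gives $\chi\delta_1=0$. So $\Theta=\partial/\partial z_1$ satisfies
$$\Theta\alpha=0,\qquad\Theta\beta=\beta.$$
By (\ref{br}), identity (\ref{conf}) holds on $\beta(J)$. The difference of its two sides is a biderivation, so it holds on $A$. By Lemma \ref{darboux}$(b)$ and (\ref{cone}),
$$\iota(J)\subset\cO\oplus\eta r\cO\simeq JP(m,n),\qquad m\mbox{ odd}.$$
For $b\in\cO$, the linear part of $rb$ in the coordinates $r-1,t,w_i$ is $b(0)(r-1)$ plus the linear part of $b$. The linear parts of $\beta(J)$ span the cotangent space, so $\iota(J)$ is again transitive. \hfill$\Box$

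\section{Classification of transitive subalgebras}\label{sectrans}

\begin{proposition}\label{trans}
Let $S$ be a proper infinite-dimensional transitive subalgebra of $JP(m,n)$ containing $1$. Then $(m,n)=(1,1)$ or $(1,3)$. In each of these two cases $S$ is unique up to isomorphism.
\end{proposition}

We first set up the notation. Let $W$ be the span of the indeterminates other than $t$, and let $S^jW$ be the space of homogeneous polynomials of degree $j$ in them. Put $\deg W=1$, $\deg t=2$ and $\deg\eta=-1$. Let $\cO_j$ be the space of polynomials of degree $j$. Then $JP(m,n)$ is graded, with components $JP_j=\cO_j\oplus\eta\cO_{j+1}$, $j\ge-1$.

The lowest terms of the elements of $S$ span an infinite-dimensional graded subalgebra $\Gamma=\bigoplus\Gamma_j$. Since $S$ is closed and proper, $\Gamma\neq\bigoplus JP_j$. Since $S$ is transitive and contains $1$, we have $\Gamma_{-1}=\F\eta$ and $\Gamma_0=\F\oplus\eta W$; if $m$ is odd, then also
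\begin{equation}\label{tel}
u+\eta(t+q)\in\Gamma_1\quad\mbox{for some }u\in W,\ q\in S^2W.
\end{equation}
Thus $\Gamma$ is stable under the operators
\begin{equation}\label{ops}
L_\eta(a+\eta b)=b_t+\eta a,\qquad L_{\eta w}(a+\eta b)=\partial_wb+\eta wa\qquad(w\in W),
\end{equation}
where $\partial_w=(-1)^{p(w)}\{w,\cdot\}$. The $\partial_w$ span the partial derivatives in the $p_i,q_i,\xi_i$, and $\partial_{\xi_i}=\partial/\partial\xi_i$. By (\ref{ops}),
$$D_{\eta,\eta w}(a+\eta b)=Q_wa+(-1)^{p(w)}\eta\,Q_wb,\qquad Q_wf:=\{w,f\}+wf_t .$$

If $W=0$, then $m=1$, each $JP_j$ is a line, and $L_\eta$ maps $JP_{j+1}$ onto $JP_j$. This would force $\Gamma=\bigoplus JP_j$. So $W\ne0$. As $[Q_w,Q_{w'}]=2\{w,w'\}\partial/\partial t$, we obtain:
\begin{equation}\label{descent}
\mbox{a polynomial killed by all the $Q_w$ is constant.}
\end{equation}
In particular, any non-zero element of $\Gamma_j$, $j\ge1$, is sent by some $D_{\eta,\eta w}$ to a non-zero element of $\Gamma_{j-1}$. Hence all $\Gamma_j$ are non-zero.

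Finally, let $x=u+\eta(ct+q)\in JP_1$ be homogeneous, where $u\in W$, $c\in\F$, $q\in S^2W$. Then
\begin{equation}\label{deg1}
L_{\eta w}x=\partial_wq+\eta wu .
\end{equation}
So the $W$-component of $L_{\eta w'}L_{\eta w}x$ is $\partial_{w'}(wu)=(\partial_{w'}w)u\pm(\partial_{w'}u)w$. If $u\ne0$ we can choose $w'$ with $\partial_{w'}u\ne0$. Hence:
\begin{equation}\label{onto}
\mbox{an $L_{\eta W}$-stable subspace of $JP_1$ projects onto $W$ or to $0$.}
\end{equation}

\begin{lemma}\label{small}
The map $\pi(a+\eta b)=b$ is injective on $\Gamma_j$ for all $j\ge1$, and $(m,n)=(1,1)$ or $(1,3)$.
\end{lemma}
{\bf Proof.} Suppose that $\Gamma\cap W\ne0$. The computation above, with $x\in\Gamma\cap W$, gives $W\subset\Gamma$. So $\Gamma$ contains all $S^jW$ and all $\eta S^jW$. If $m$ is odd, then $\eta t\in\Gamma$ by (\ref{tel}). Hence $\Gamma$ contains $\eta wt$ and $L_{\eta w'}(\eta wt)=(\partial_{w'}w)t$, so it contains $t$. In either case $\Gamma=\bigoplus JP_j$, a contradiction. Therefore $\Gamma\cap W=0$. By (\ref{descent}), $\Gamma\cap\cO_j=0$ for all $j\ge1$, which is the first claim.

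Take $0\neq a+\eta b\in\Gamma_2$. If $a=0$, then by (\ref{ops}) $b_t$ and all $\partial_wb$ lie in $\Gamma$. They would then vanish, giving $b=0$. So $a\ne0$, and some $Q_wa$ is non-zero. By (\ref{onto}), $\Gamma_1$ projects onto $W$.

Let $M=\Gamma_1\cap(W\oplus\eta S^2W)$. By (\ref{deg1}), $M$ contains $L_{\eta W}\Gamma_1$, so $\pi$ maps $M$ bijectively onto $S^2W$. The projection $M\to W$ is injective too: if $\eta q\in M$, then all $\partial_wq$ lie in $\Gamma\cap W=0$. By (\ref{onto}) this projection is bijective unless $M=0$. Therefore
$$S^2W=0\qquad\mbox{or}\qquad\dim S^2W=\dim W .$$
Let $W$ have dimension $(2k|n)$, and put $d=2k+n\geq1$. The first alternative means $(k,n)=(0,1)$. The second reads $d(d-1)/2=n$, whose only solution is $(k,n)=(0,3)$. Since $\dim S=\infty$, we have $m=1$. \hfill$\Box$

\begin{lemma}\label{gamma1}
Up to the automorphism of $JP(1,n)$ that changes the signs of all the $\xi_i$, there is only one possibility for $\Gamma_1$. It contains an element $c\xi_1+\eta t$ with $c\in\F$.
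\end{lemma}
{\bf Proof.} Let $n=1$. Each $\cO_j$ is a line, so $\Gamma_1=\F(c\xi+\eta t)$ and $\Gamma_2=\F(c't+\eta\xi t)$. The operators $L_{\eta\xi}$ and $L_\eta$ send the latter generator to $t+c'\eta\xi t$ and $\xi+c'\eta t$. Hence $c'^2=1$ and $cc'=1$, so $c=\pm1$.

Let $n=3$. By the preceding proof, $M=\{u+\eta\varphi(u)\mid u\in W\}$ for a bijection $\varphi:W\to S^2W$, and (\ref{deg1}) gives
$$\varphi(\partial_w\varphi(u))=wu .$$
Taking $w=u=\xi_i$ shows that $\varphi(\xi_1)=c_1\xi_2\xi_3$, $\varphi(\xi_2)=c_2\xi_3\xi_1$, $\varphi(\xi_3)=c_3\xi_1\xi_2$. Taking $w=\xi_i$ and $u=\xi_j$ with $i\ne j$ gives $c_ic_j=-1$. So $c_1=c_2=c_3=\pm\sqrt{-1}$.

By (\ref{tel}), $\Gamma_1$ contains an element $u+\eta t$. Then $\eta wu\in M$ for all $w$, which forces $u=0$. Since $\dim\Gamma_1\le\dim\cO_2=4$, we get $\Gamma_1=M\oplus\F\eta t$.

In both cases the automorphism exchanges the two signs. \hfill$\Box$

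\begin{lemma}\label{gamma}
The algebra $\Gamma$ is determined by $\Gamma_1$.
\end{lemma}
{\bf Proof.} We claim that $\pi(\Gamma_j)=\cO_{j+1}$ for all $j\ge1$. For $n=1$ this holds because $\cO_{j+1}$ is a line. For $n=3$ and $j=2i$, write
$$JP_j=t^i(\F\oplus\eta W)\ \oplus\ t^{i-1}(S^2W\oplus\eta S^3W).$$
By (\ref{ops}), each summand is a copy of the regular module of the simple Jordan algebra $\Gamma_0\simeq(3,0)_+$. For the second summand, match $1$ with $\eta\xi_1\xi_2\xi_3$ and $\eta w$ with $\partial_w(\xi_1\xi_2\xi_3)$. So the non-zero submodule $\Gamma_j$ has dimension at least $4=\dim\cO_{j+1}$, and the claim follows from the injectivity of $\pi$. For odd $j$ we have $\pi(\Gamma_j)\supset Q_{\xi_1}\cO_{j+2}=\cO_{j+1}$, because $Q_{\xi_1}^2=-\partial/\partial t$ is surjective.

Now let $\Gamma'$ come from another such subalgebra, with $\Gamma'_1=\Gamma_1$. Given $x\in\Gamma_j$, $j\geq1$, choose $x'\in\Gamma_j'$ with $\pi(x')=\pi(x)$. Then $x-x'\in\cO_j$. Any product of $j-1$ operators $Q_w$ sends $x-x'$ into $\Gamma_1\cap W=0$. By (\ref{descent}), $x=x'$. So $\Gamma\subset\Gamma'$, and by symmetry $\Gamma=\Gamma'$. \hfill$\Box$

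\medskip

\noindent{\bf Proof of Proposition \ref{trans}.} By Lemmas \ref{small}--\ref{gamma}, it remains to show that $S\simeq\prod_j\Gamma_j$. From (\ref{double}) we get $D_{\eta,\xi_1}=0$ and
$$D_{\eta,\eta t}(a+\eta b)=(2ta_t+Ea)+\eta(2tb_t+Eb-b).$$
So $D_{\eta,\,c\xi_1+\eta t}$ acts on $JP_j$ as multiplication by $j$. Choose odd $x,y\in S$ with lowest terms $\eta$ and $c\xi_1+\eta t$. The even derivation $D_{x,y}$ preserves the filtration of $S$ by lowest degree and acts as $j$ on the quotient $\Gamma_j$. Hence $S$ is the topological product of the eigenspaces of $D_{x,y}$, and taking lowest terms identifies it, as an algebra, with $\prod_j\Gamma_j$. \hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{secproof}

The finite-dimensional simple Jordan superalgebras are exactly those of part 1, by the theorem of Albert \cite{A}, Kac \cite{K1} and Kantor \cite{Ka}. The superalgebras of part 2 are linearly compact, simple and Jordan by Examples \ref{JP}--\ref{JCK}.

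Conversely, let $J$ be an infinite-dimensional linearly compact simple Jordan superalgebra. By Proposition \ref{embed} we may assume that $J$ is a transitive subalgebra of $JP(m,n)$, and then $m\ge1$. The subalgebra $S=J+\F1$ is also transitive, and $J$ is an ideal of $S$.

If $S=JP(m,n)$, then $S$ is simple and $J=JP(m,n)$. Otherwise, by Proposition \ref{trans}, there are at most two possibilities for $S$ up to isomorphism. Moreover $S$ determines $J$: two closed simple ideals of $S$ of codimension at most $1$ have non-zero intersection, and so coincide.

Thus, besides the $JP(m,n)$, there are at most two infinite-dimensional linearly compact simple Jordan superalgebras. By Lemma \ref{distinct}, they are $JS$ and $JCK$. \hfill$\Box$

\end{document}
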